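\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cat}{\widehat{\mathrm{Cat}}_\infty}
\newcommand{\Span}{\mathrm{Span}}
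\newcommand{\Bispan}{\mathrm{Bispan}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\fet}{\mathrm{fet}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\sft}{\mathrm{sft}}
\newcommand{\sift}{\mathrm{sift}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Six operations with multiplicative norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiplicative norms of motivic stable homotopy theory
distribute coherently over the exceptional pushforwards. Pullbacks, norms
along finite \'etale morphisms, and exceptional pushforwards along all
morphisms of finite type form a single functor on the category of bispans of
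noetherian algebraic spaces. The same holds for every coefficient system
whose norms preserve sifted colimits and distribute over smooth pushforwards.
We deduce that norms preserve universal local acyclicity and commute with
relative duality on universally locally acyclic objects. Over a field of
characteristic zero, external norms commute with all six operations on
constructible objects.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The motivic stable homotopy categories $\SH(X)$ carry an additive and a
multiplicative pushforward. The additive one is the exceptional pushforward
$g_!$ along a morphism $g$ of finite type, one of the six operations
\cite{Ayo07,CD}. The multiplicative one is the norm
\[p_\otimes\colon \SH(T)\to\SH(S)\]
along a finite \'etale morphism $p\colon T\to S$, constructed by Bachmann and
Hoyois \cite{BH}. The norm along the fold map $S\sqcup S\to S$ is the tensor
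product. Norms are in general not additive.

The two pushforwards are related through Weil restriction. For
$g\colon X\to T$, let $R_pX$ be the Weil restriction of $X$ along $p$, and
consider the morphisms
\[X\xleftarrow{\ e\ }R_pX\times_ST\xrightarrow{\ q\ }R_pX
\xrightarrow{R_pg}S.\]
We call $N_X=q_\otimes e^*\colon\SH(X)\to\SH(R_pX)$ the \emph{external norm}.
The \emph{distributive law} is an equivalence
\begin{equation}\label{eq:dis}
p_\otimes\, g_!\simeq (R_pg)_!\,N_X.
\end{equation}
If $p$ is a fold map, this is the K\"unneth formula. If $g$ is a fold map, it
is the binomial formula for the norm of a sum. Since the Weil restriction of
a scheme need not be a scheme, we work in the category $\cA$ of noetherian
algebraic spaces.

To use \eqref{eq:dis} in homotopical constructions, one needs it to be
compatible, to all orders, with base change and with composition in both $p$
and $g$. Since the work of Tambara \cite{Tam}, such compatibilities have been
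expressed by means of \emph{bispans}
\begin{equation}\label{eq:bispan}
X\xleftarrow{\ f\ }A\xrightarrow{\ p\ }B\xrightarrow{\ g\ }Y.
\end{equation}
Those with $p$ finite \'etale and $g$ of finite type are the morphisms of a
$(2,1)$-category $\Bispan(\cA,\fet,\ft)$, whose composition law is given by
base change and Weil restriction. The coherence problem is to make $\SH$ a
functor on this category.

Several parts of the problem have been solved. Bachmann and Hoyois treated
$f^*$ and $p_\otimes$ coherently, and proved individual distributive laws
under quasi-projectivity hypotheses \cite[Sections 5, 6]{BH}. The case where
$p$ is a fold map is the coherent form of the six operations, developed in
\cite{LZ1,LZ2,GR,Man,CLL}. Elmanto and Haugseng \cite{EH} found the universal
property of bispans and applied it to $\SH$. Their theorem covers the
situation where the functors $g_!$ are all left adjoint to $g^*$, or all
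right adjoint to it. The exceptional pushforward is a left adjoint of $g^*$
for open immersions, a right adjoint for proper morphisms, and neither in
general. Our main result solves the problem for all $g$.

\begin{theorem}[Special case of Theorem \ref{th:general}]\label{th:main}
There is a functor preserving finite products
\[\SH\colon\Bispan(\cA,\fet,\ft)\to\Cat\]
which extends the functor of Bachmann and Hoyois and sends the bispan
\eqref{eq:bispan} to $g_!\,p_\otimes f^*$.
\end{theorem}

\begin{corollary}
The distributive law \eqref{eq:dis} holds for every morphism $g$ of finite
type, separated or not. Moreover, the maps
\[\{\text{algebraic spaces of finite type over }Y\}^\simeq\to\SH(Y)^\simeq,
\qquad (g\colon X\to Y)\mapsto g_!\one\]
form a natural transformation of functors on $\Bispan(\cA,\fet,\ft)$.
\end{corollary}

\begin{proof}
The first assertion is the image of a composition rule for bispans. For the
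second, the source is the groupoid of bispans from $\emptyset$ to $Y$. Apply
Yoneda's lemma to the unique object of $\SH(\emptyset)$.
\end{proof}

The right adjoints $f_*$, $f^!$ and $\iHom$ do not appear in Theorem
\ref{th:main}. Coherence nevertheless gives information about them, because
it allows us to apply a norm to a duality datum. For $a\colon X\to T$
separated of finite type, put $\DD_{X/T}=\iHom(-,a^!\one)$.

\begin{theorem}[Theorem \ref{th:ula} and Corollary \ref{co:six}]
Let $p\colon T\to S$ be finite \'etale, and let $X$ be separated of finite
type over $T$.
\begin{enumerate}
\item If $F\in\SH(X)$ is universally locally acyclic over $T$, then $N_XF$
is universally locally acyclic over $S$, and
$N_X\DD_{X/T}F\simeq\DD_{R_pX/S}N_XF$.
\item Suppose that $S$ is the spectrum of a field of characteristic zero.
Then external norms commute with all six operations on constructible objects
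over separated $T$-schemes of finite type.
\end{enumerate}
\end{theorem}

Theorem \ref{th:main} is proved in three steps. First, we regard bispans as
spans in a category of spans, as in \cite{Str,EH,CHLL}, and glue left and
right adjoints inside that category. This reduces the separated case to the
invertibility of two canonical transformations, one for \'etale and one for
proper morphisms. Second, we show that distributivity for all proper
morphisms follows from distributivity for smooth quasi-projective ones.
Third, we remove separatedness by descent. Since norms are not exact, the
last two steps cannot be carried out with exact functors between stable
$\infty$-categories. We use geometric realizations instead, which norms do
preserve.

Section \ref{s:spans} recalls the gluing theorem that we need. Sections
\ref{s:bispans}, \ref{s:proper} and \ref{s:descent} contain the three steps.
Section \ref{s:duality} treats duality.

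\subsection*{Conventions}
We write $\Cat$ for the $\infty$-category of large $\infty$-categories, and
$\cC^\simeq$ for the maximal subgroupoid of $\cC$. Schemes and algebraic
spaces are noetherian, so in particular quasi-compact and quasi-separated.
The symbols $\fet$, $\ft$, $\sft$ denote the classes of finite \'etale
morphisms, morphisms of finite type, and separated morphisms of finite type.
A morphism to $Y$ is \emph{projective} if it factors through a closed
immersion into some $\PP^n_Y$. A \emph{Nisnevich cover} is a single \'etale
morphism that is surjective on field-valued points. Every object of $\cA$ has
a Nisnevich cover by an affine scheme, by \cite[Theorem II.6.4]{Knu} and
noetherian induction.

\section{Spans and adjointable functors}\label{s:spans}

This section fixes terminology and contains nothing new.

\begin{definition}
A class $E$ of morphisms in an $\infty$-category $\cK$ is \emph{stable} if it
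contains the equivalences, is closed under composition, and all base changes
of its members exist and belong to $E$. It is \emph{cancellable} if
$g\in E$ and $gf\in E$ imply $f\in E$.

A \emph{decomposition} of a stable class $E$ is a pair of stable cancellable
classes $I,P\subseteq E$ with two properties: every member of $E$ has the
form $hj$ with $j\in I$ and $h\in P$, and every member of $I\cap P$ is
$n$-truncated for some $n$.
\end{definition}

For $E$ stable, $\Span(\cK,E)$ denotes the $\infty$-category whose morphisms
from $X$ to $Y$ are the diagrams $X\leftarrow W\to Y$ with right leg in $E$
\cite{Bar}. It contains $\cK^{op}$.

Let $D\colon\cK^{op}\to\Cat$ be a functor. We write $f^*=D(f)$, and denote
its left and right adjoints, when they exist, by $f_\sharp$ and $f_*$. A
pullback square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{X'\ar[r]^{f'}\ar[d]_{h'}&X\ar[d]^h\\Y'\ar[r]^f&Y}}
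\end{equation}
has a \emph{left mate} $h'_\sharp f'^*\to f^*h_\sharp$ and a \emph{right
mate} $f^*h_*\to h'_*f'^*$. Mates are compatible with pasting of squares in
both directions. If the right mate is invertible, we let
\begin{equation}\label{eq:ex}
\Ex\colon f_\sharp h'_*\to h_*f'_\sharp
\end{equation}
be adjoint to $h'_*\to h'_*f'^*f'_\sharp\simeq f^*h_*f'_\sharp$.

\begin{definition}\label{de:adj}
The functor $D$ is \emph{$(I,P)$-adjointable} if the following hold for every
pullback square \eqref{eq:square}.
\begin{enumerate}
\item If $h\in I$, then $h_\sharp$ exists and the left mate is invertible.
\item If $h\in P$, then $h_*$ exists and the right mate is invertible.
\item If $f\in I$ and $h\in P$, then $\Ex$ is invertible.
\end{enumerate}
\end{definition}

\begin{theorem}[Liu--Zheng, Mann, Cnossen--Lenz--Linskens]\label{th:glue}
Let $(I,P)$ be a decomposition of a stable class $E$ in $\cK$. There is an
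$(\infty,2)$-category with underlying $\infty$-category $\Span(\cK,E)$ to
which every $(I,P)$-adjointable functor $D\colon\cK^{op}\to\Cat$ extends
uniquely as a $2$-functor. The restriction of the extension to $I$, resp.\
$P$, is obtained from $D$ by passing to left, resp.\ right, adjoints.
\end{theorem}

The extension to $\Span(\cK,E)$ rests on \cite[Theorem 5.4]{LZ1}; see
\cite{LZ2}, \cite[Proposition A.5.10]{Man} and \cite[Section 3.3]{HM}. The
$2$-categorical statement is the main theorem of \cite{CLL}.

\section{Gluing for bispans}\label{s:bispans}

The goal of this section is a version of Theorem \ref{th:glue} with norms.
Fix an $\infty$-category $\cC$ and a stable class $M$, along whose members
norms will be taken.

\begin{definition}
A stable class $E$ in $\cC$ is \emph{$M$-distributive} if for all
$p\colon T\to S$ in $M$ and $g\colon X\to T$ in $E$, the functor
$W\mapsto\Map_T(W\times_ST,X)$ on $\cC_{/S}$ is represented by a morphism
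$R_pg\colon R_pX\to S$ belonging to $E$.
\end{definition}

Put $\cK=\Span(\cC,M)^{op}$. A morphism $S\rightsquigarrow Y$ of $\cK$ is a
diagram $S\xleftarrow{p}T\xrightarrow{f}Y$ with $p\in M$. Those with $p$
invertible form a copy of $\cC$. Let $\bar p\colon S\rightsquigarrow T$ be
the morphism with $f=\id$. Then every morphism of $\cK$ has the form
$f\bar p$.

Part (1) of the next lemma is due to Street \cite{Str} and Elmanto--Haugseng
\cite{EH}; see also \cite{CHLL}.

\begin{lemma}\label{le:pullback}
Let $E$ be $M$-distributive.
\begin{enumerate}
\item The class $E$ is stable in $\cK$. The base change of $X\to Y$ in $E$
along $f\bar p\colon S\rightsquigarrow Y$ is $R_p(T\times_YX)\to S$.
\item A decomposition $(I,P)$ of $E$ in $\cC$, with $I$ and $P$ both
$M$-distributive, is also a decomposition of $E$ in $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing with a morphism $X\to Y$ of $\cC$ does not change the left leg of a
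morphism of $\cK$. Therefore
\begin{equation}\label{eq:fiber}
\text{the fiber of }\Map_\cK(W,X)\to\Map_\cK(W,Y)\text{ over }
(W\leftarrow B\to Y)\text{ is }\Map_Y(B,X).
\end{equation}

(1) Put $Z=R_p(T\times_YX)$. The span $Z\leftarrow Z\times_ST\to X$ completes
a commutative square in $\cK$. Let $\psi=(W\leftarrow B\to S)$, so that
$f\bar p\psi=(W\leftarrow B\times_ST\to Y)$. By \eqref{eq:fiber}, the map
induced by the square on the fibers over $\psi$ and $f\bar p\psi$ is
\[\Map_S(B,Z)\to\Map_Y(B\times_ST,X).\]
This is an equivalence by the definition of $Z$. Hence the square is a
pullback.

(2) The classes $I$ and $P$ are stable in $\cK$ by (1), and factorizations
are inherited from $\cC$. If $g$ and $g\varphi$ lie in $\cC$, then the left
leg of $\varphi$ is invertible, so $\varphi$ lies in $\cC$. Thus $I$ and $P$
remain cancellable. By \eqref{eq:fiber}, an $n$-truncated morphism of $\cC$
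remains $n$-truncated in $\cK$.
\end{proof}

\begin{definition}[\cite{EH,CHLL}]
For $E$ an $M$-distributive class, put $\Bispan(\cC,M,E)=\Span(\cK,E)$.
\end{definition}

Its morphisms are the diagrams \eqref{eq:bispan} with $p\in M$ and $g\in E$.
It contains $\cK^{op}=\Span(\cC,M)$.

\begin{notation}\label{no:mates}
Let $D\colon\Span(\cC,M)\to\Cat$ be a functor. For $p\colon T\to S$ in $M$,
write $p_\otimes=D(\bar p)$ and $R=R_p$. For $X\to T$ in $E$, let
$N_X\colon D(X)\to D(RX)$ be the value of $D$ on the projection
$RX\rightsquigarrow X$. In particular, $N_T=p_\otimes$. If $g\colon X\to Y$
is a morphism between two such objects over $T$, then $Rg$ is the base change
of $g$ along $RY\rightsquigarrow Y$ in $\cK$. We denote the mates of this
square by
\[\sigma_g\colon(Rg)_\sharp N_X\to N_Yg_\sharp,\qquad
\tau_g\colon N_Yg_*\to(Rg)_*N_X.\]
\end{notation}

\begin{theorem}\label{th:bispan}
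Let $(I,P)$ be a decomposition of $E$ in $\cC$, with all three classes
$M$-distributive. Let $D\colon\Span(\cC,M)\to\Cat$ be a functor satisfying
the following conditions.
\begin{enumerate}
\item The restriction of $D$ to $\cC^{op}$ is $(I,P)$-adjointable.
\item For all $p\colon T\to S$ in $M$ and $g\colon X\to T$, the map
$\sigma_g$ is invertible if $g\in I$, and $\tau_g$ is invertible if $g\in P$.
\end{enumerate}
Then $D$ extends to $\Bispan(\cC,M,E)$, and the extension sends $g=hj$, with
$j\in I$ and $h\in P$, to $g_!\simeq h_*j_\sharp$. It is unique as a
$2$-functor in the sense of Theorem \ref{th:glue}.
\end{theorem}

\begin{proof}
By Lemma \ref{le:pullback} and Theorem \ref{th:glue}, it is enough to check
that $D$ is $(I,P)$-adjointable on $\cK^{op}$. A base change along $f\bar p$
is the pasting of a base change along $f$, computed in $\cC$, and a base
change along $\bar p$. For a member of $I$ or $P$, the relevant mates of
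these two squares are invertible by (1) and (2), respectively. This gives
the first two conditions of Definition \ref{de:adj}. The squares in the third
condition lie in $\cC$, so that condition follows from (1).
\end{proof}

\begin{remark}\label{re:usual}
A $2$-functor preserves mates. Hence the base change and distributivity
equivalences for $g_!\simeq h_*j_\sharp$ are composed of the mates for $h$
and $j$. In particular, the base change and K\"unneth equivalences
constructed below are the usual ones.
\end{remark}

\section{Distributivity for proper morphisms}\label{s:proper}

From now on $\cC=\cA$ and $M=\fet$. This section verifies the hypotheses of
Theorem \ref{th:bispan}.

Let $p\colon T\to S$ be finite \'etale and $X$ of finite type over $T$.
\'Etale locally on $S$ we have $T=\coprod_iS$ and $X=\coprod_iX_i$, and then
$R_pX$ is the product of the $X_i$ over $S$. So $R_pX$ is an algebraic space
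of finite type over $S$. For the same reason, $R_p$ preserves separated,
proper, smooth and \'etale morphisms, and open and closed immersions.

\begin{definition}\label{de:ncs}
A \emph{normed coefficient system} is a functor
$D\colon\Span(\cA,\fet)\to\Cat$ that preserves finite products and satisfies
the conditions below. We write $\otimes$ for the norm along a fold map
$X\sqcup X\to X$.
\begin{enumerate}
\item Each $D(X)$ is stable and presentable. The functors $f^*$ and
$F\otimes-$ preserve colimits, and the functors $p_\otimes$ preserve sifted
colimits. If $u$ is a Nisnevich cover, then $u^*$ is conservative.
\item For $f$ smooth, $f_\sharp$ exists and commutes with base change in
$\cA$.
\item For $h$ proper, $h_*$ preserves colimits and commutes with base change
in $\cA$. The map \eqref{eq:ex} is invertible for $f$ smooth and $h$ proper.
\item For a closed immersion $i$ with open complement $j$, the functor $i_*$
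is fully faithful, and its essential image is the kernel of $j^*$.
\item For $f$ smooth and separated with a section $s$, the functor
$f_\sharp s_*$ is an equivalence.
\item If $p\colon T\to S$ is finite \'etale, $S$ is an affine scheme, and
$g\colon X\to T$ is smooth and quasi-projective, then $\sigma_g$ is
invertible.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:SH}
On schemes, Bachmann and Hoyois construct $\SH$ as a functor on spans. They
show that its norms preserve sifted colimits and satisfy (6)
\cite[Sections 4--6]{BH}. Take its right Kan extension to $\Span(\cA,\fet)$.
The value at $X$ is a limit over the spans $X\leftarrow A\to Y$ with $Y$ a
scheme. Then $A$ is a scheme as well, and the spans with $A=Y$ form a
coreflective subcategory. So the value is $\lim_{A\to X}\SH(A)$, which by
Nisnevich descent is the usual $\SH(X)$.

The extended norms preserve sifted colimits, as one sees after pullback to an
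affine Nisnevich cover. The remaining assertions in (1)--(5) belong to the
theory of the six operations. See \cite{Ayo07,CD} for schemes and \cite{KR}
for algebraic spaces. Thus $\SH$ is a normed coefficient system.
\end{example}

Fix a normed coefficient system $D$. We call a smooth, resp.\ proper,
morphism \emph{left distributive}, resp.\ \emph{right distributive}, if all
its base change squares in $\cK$ have invertible left, resp.\ right, mates.
Both properties are stable under composition.

\begin{lemma}\label{le:local}
Let $g\colon X\to Y$ be smooth, resp.\ proper. Suppose that $\sigma_{g_T}$,
resp.\ $\tau_{g_T}$, is invertible for every diagram
$S\xleftarrow{p}T\to Y$ with $p$ finite \'etale and $S$ affine. Then $g$ is
left, resp.\ right, distributive.

In particular, separated \'etale morphisms and the projections
$\PP^n_Y\to Y$ are left distributive.
\end{lemma}

\begin{proof}
Let $\varphi\colon S\rightsquigarrow Y$ be a morphism of $\cK$, and let
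$u\colon S'\to S$ be an affine Nisnevich cover. By base change in $\cA$,
applying $u^*$ to the mate for $\varphi$ gives the mate for $\varphi u$.
Write $\varphi u=f\bar p$. The mate for $f$ is invertible by base change, and
the mate for $\bar p$ by hypothesis. Since $u^*$ is conservative, the first
assertion follows.

For the second, a separated \'etale algebraic space over an affine scheme is
a quasi-affine scheme, by Zariski's main theorem. So Definition
\ref{de:ncs} (6) applies in both cases.
\end{proof}

Fix $p\colon T\to S$ and use Notation \ref{no:mates}, omitting the subscript
of $N$. We have two ways of propagating the invertibility of $\tau$. The
first is the formula
\begin{equation}\label{eq:comp}
\tau_{hg}(F)\simeq(Rh)_*\tau_g(F)\circ\tau_h(g_*F).
\end{equation}
The second is the following lemma.

\begin{lemma}\label{le:cube}
Let \eqref{eq:square} be a pullback square of algebraic spaces of finite type
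over $T$. Suppose that $h$ is proper, and that $f$ is an open immersion or a
projection $\PP^n_Y\to Y$. Let $F\in D(X')$. If $\tau_{h'}(F)$ is invertible,
then so is $\tau_h(f'_\sharp F)$.
\end{lemma}

\begin{proof}
Consider the diagram
\[\xymatrix{
(Rf)_\sharp Nh'_*\ar[r]^-{\sigma_f}\ar[d]_{\tau_{h'}}&
Nf_\sharp h'_*\ar[r]^-{\Ex}&Nh_*f'_\sharp\ar[d]^{\tau_h}\\
(Rf)_\sharp(Rh')_*N\ar[r]^-{\Ex}&(Rh)_*(Rf')_\sharp N\ar[r]^-{\sigma_{f'}}&
(Rh)_*Nf'_\sharp.}\]
Since $R$ preserves pullbacks, the horizontal arrows are invertible by Lemma
\ref{le:local} and Definition \ref{de:ncs} (3). It remains to see that the
diagram commutes. Transpose the two composites under
$(Rf)_\sharp\dashv(Rf)^*$, and use proper base change to identify
\[(Rf)^*(Rh)_*Nf'_\sharp\simeq(Rh')_*Nf'^*f'_\sharp.\]
Let $\eta\colon\id\to f'^*f'_\sharp$ be the unit. By the compatibility of
right mates with pasting, the upper composite becomes
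\[Nh'_*\xrightarrow{\ \eta\ }Nh'_*f'^*f'_\sharp
\xrightarrow{\tau_{h'}}(Rh')_*Nf'^*f'_\sharp.\]
By the definition of $\sigma_{f'}$, the lower composite becomes
\[Nh'_*\xrightarrow{\tau_{h'}}(Rh')_*N
\xrightarrow{\ \eta\ }(Rh')_*Nf'^*f'_\sharp.\]
These agree by the naturality of $\tau_{h'}$.
\end{proof}

\begin{theorem}\label{th:proper}
In a normed coefficient system, every proper morphism is right distributive.
\end{theorem}

For $\SH$ and projective morphisms of schemes, this is in
\cite[Section 5]{BH}. Step 2 below adapts Ayoub's argument for realization
functors \cite{Ayo10}.

\begin{proof}
In each step, Lemma \ref{le:local} allows us to assume that the target of the
morphism is $T$, where $p\colon T\to S$ is finite \'etale and $S$ is affine.

\emph{Step 1: closed immersions.} Let $i\colon Z\to T$ be a closed immersion.
The map $\tau_i(F)$ is the composite
\[p_\otimes i_*F\to(Ri)_*(Ri)^*p_\otimes i_*F\simeq(Ri)_*Ni^*i_*F
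\to(Ri)_*NF.\]
By Definition \ref{de:ncs} (4), the last arrow is invertible. By the same
axiom, the first is invertible provided that $p_\otimes i_*F$ vanishes on
each stratum of some finite stratification of $S\setminus RZ$.

By generic flatness, we can choose the stratification so that
$Z'=Z\times_SS'$ is flat over each stratum $S'$. Then $Z'$ is \'etale over
$S'$, so the inclusion $j\colon Z'\to T'=T\times_SS'$ is open and closed.
Let $p'\colon T'\to S'$ be the projection. The restriction of
$p_\otimes i_*F$ to $S'$ is
\[p'_\otimes j_*(F|_{Z'})\simeq p'_\otimes j_\sharp(F|_{Z'})
\simeq(R_{p'}j)_\sharp N(F|_{Z'}).\]
This is zero because $R_{p'}Z'=RZ\times_SS'$ is empty.

\emph{Step 2: projective morphisms.} Let $\pi\colon\PP^n_T\to T$ be the
projection and $\delta$ its diagonal. Since $\pr_2\delta=\id$, Step 1 and
\eqref{eq:comp} show that $\tau_{\pr_2}(\delta_*F)$ is invertible for all
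$F$. By Lemma \ref{le:cube} with $f=h=\pi$, the map
$\tau_\pi(\pr_{1\sharp}\delta_*F)$ is invertible. The functor
$\pr_{1\sharp}\delta_*$ is essentially surjective by Definition
\ref{de:ncs} (5), so $\tau_\pi$ is invertible. Together with Step 1, this
proves the theorem for projective morphisms.

\emph{Step 3: objects induced from an affine scheme.} Let $h\colon X\to T$ be
proper. Let $u\colon U\to X$ be \'etale with $U$ affine, and let
$G\in D(U)$. We claim that $\tau_h(u_\sharp G)$ is invertible.

Since $U$ and $T$ are affine, there are an open immersion $j\colon U\to Q$
over $T$ and a projective structure morphism $\pi\colon Q\to T$. Let $W$ be
the schematic image of $(u,j)\colon U\to X\times_TQ$. We obtain a commutative
diagram
\[\xymatrix{U\ar[r]^k\ar@{=}[d]&W\ar[r]^g\ar[d]^r&X\ar[d]^h\\
U\ar[r]^j&Q\ar[r]^\pi&T}\]
with $gk=u$, in which $g$ is projective and $r$ is proper. The graph of $u$
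is closed in $X\times_TU$, because $h$ is separated. So the left square is a
pullback.

By Lemma \ref{le:cube}, $\tau_r(k_\sharp G)$ is invertible. By Step 2 for
$\pi$ and \eqref{eq:comp}, so is
$\tau_{\pi r}(k_\sharp G)=\tau_{hg}(k_\sharp G)$. By Step 2 for $g$ and
\eqref{eq:comp}, so is $\tau_h(g_*k_\sharp G)$.

It remains to identify $g_*k_\sharp$ with $u_\sharp$. Let $g'$ and $u'$ be
the projections of $U\times_XW$ to $U$ and $W$, and put $s=(\id,k)$. Then $s$
is a closed immersion, being a section of the separated morphism $g'$. It is
also \'etale, since $u's=k$. Hence $s_*\simeq s_\sharp$, and
\[u_\sharp\simeq u_\sharp g'_*s_*\simeq g_*u'_\sharp s_\sharp
\simeq g_*k_\sharp.\]

\emph{Step 4: all objects.} Take $u$ to be an affine Nisnevich cover. For
$F\in D(X)$, the augmented simplicial object
$(u_\sharp u^*)^{\bullet+1}F\to F$ splits after applying $u^*$. As $u^*$ is
conservative and preserves colimits, we obtain
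\begin{equation}\label{eq:bar}
F\simeq\bigl|(u_\sharp u^*)^{\bullet+1}F\bigr|.
\end{equation}
By Step 3, $\tau_h$ is invertible on every term. Its source $p_\otimes h_*$
and its target $(Rh)_*N$ both preserve geometric realizations. Hence
$\tau_h(F)$ is invertible.
\end{proof}

\begin{corollary}\label{co:sep}
Every normed coefficient system extends to $\Bispan(\cA,\fet,\sft)$. On
separated \'etale, resp.\ proper, morphisms the extension is obtained by
passing to left, resp.\ right, adjoints.
\end{corollary}

\begin{proof}
Let $I$ and $P$ be the classes of separated \'etale and of proper morphisms.
Every separated morphism of finite type in $\cA$ is an open immersion
followed by a proper morphism \cite{CLO}. All morphisms of $\cA$ are
$0$-truncated. So $(I,P)$ is a decomposition of $\sft$. In Theorem
\ref{th:bispan}, hypothesis (1) is part of Definition \ref{de:ncs}, and
hypothesis (2) follows from Lemma \ref{le:local} and Theorem
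\ref{th:proper}.
\end{proof}

\section{Descent for sifted colimits}\label{s:descent}

We now pass to non-separated morphisms. Without norms, this can be done by
Kan extension with values in presentable $\infty$-categories and
colimit-preserving functors; see \cite[Appendix A.5]{Man} and
\cite[Section 3.4]{HM}. Norms are not such functors. We work instead in the
$\infty$-category $\Cat^\sift$ of $\infty$-categories with sifted colimits
and functors preserving them, and we need descent to hold there.

The functor of Corollary \ref{co:sep} takes values in $\Cat^\sift$. Denote by
$D_!$ its restriction to the morphisms in $\sft$. For $W\in\cA$, let $\cS_W$
be the category of algebraic spaces that are separated of finite type over
$W$.

\begin{lemma}\label{le:descent}
Let $\cU\subseteq\cS_W$ be a sieve containing a Nisnevich cover
$u\colon U\to W$. Then $D(W)$ is the colimit of $D_!|_\cU$ in $\Cat^\sift$.
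\end{lemma}

\begin{proof}
Suppose first that $\cU$ is generated by $u$. Let $U_\bullet$ be the
augmented \v{C}ech nerve of $u$, with $U_{-1}=W$. Its structure maps are
separated and \'etale, so $D_!(U_\bullet)$ is the diagram of left adjoints.
For $\cM\in\Cat^\sift$, let $\cM^n=\Fun^\sift(D(U_n),\cM)$ be the
$\infty$-category of functors preserving sifted colimits. We must show that
$\cM^{-1}\to\lim_{n\geq0}\cM^n$ is an equivalence.

By \cite[Corollary 4.7.5.3]{HA}, it suffices to check two conditions.
\begin{itemize}
\item[(a)] The $\infty$-category $\cM^{-1}$ has geometric realizations, and
$\cM^{-1}\to\cM^0$ preserves them and is conservative.
\item[(b)] The cofaces $d^0\colon\cM^n\to\cM^{n+1}$ have left adjoints, and
the squares formed by $d^0$ and any structure map have invertible left mates.
\end{itemize}
The functor in (a) is $\Phi\mapsto\Phi u_\sharp$. It preserves geometric
realizations, which are computed objectwise, and it is conservative by
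\eqref{eq:bar}. In (b), $d^0$ is precomposition with $(d_0)_\sharp$. Its left
adjoint is precomposition with $d_0^*$. The mates in question are induced by
the base change maps for pullback squares of \'etale morphisms, so they are
invertible.

In general, let $\cU_0\subseteq\cU$ be the sieve generated by $u$. For
$V\in\cU$, the pullback of $\cU_0$ to $V$ is generated by the Nisnevich cover
$U\times_WV\to V$. By the first case, $D_!|_\cU$ is a left Kan extension of
$D_!|_{\cU_0}$. The two diagrams therefore have the same colimit.
\end{proof}

\begin{theorem}\label{th:general}
Every normed coefficient system $D$ extends to a functor preserving finite
products
\[D\colon\Bispan(\cA,\fet,\ft)\to\Cat\]
which agrees with the functor of Corollary \ref{co:sep} on
$\Bispan(\cA,\fet,\sft)$. The functors $g_!$ preserve colimits, and are
obtained from the separated case by Nisnevich descent on the source.
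\end{theorem}

\begin{proof}
We form the left Kan extension, with values in $\Cat^\sift$, along
$\Span(\cK,\sft)\to\Span(\cK,\ft)$. We must show that its pointwise value at
$X$ exists and is $D(X)$.

An object of the comma category over $X$ is a triple
$c=(Y,\ W\rightsquigarrow Y,\ W\to X)$ with $W\to X$ of finite type. Let
$\cJ_X$ be the category of algebraic spaces of finite type over $X$ and
separated $X$-morphisms. It maps to the comma category by
$\iota(V)=(V,\ \id_V,\ V\to X)$. A morphism $c\to\iota(V)$ is a span from $Y$
to $V$ with separated right leg, together with an identification of its apex
with $W$ over $Y$ and $X$. Thus
\[\Map(c,\iota(V))\simeq\Map_{\cJ_X}(W,V).\]
So $\iota$ has a left adjoint and is cofinal. The value at $X$ is therefore
$\colim_{\cJ_X}D_!$.

Now $\cS_X$ is a full subcategory of $\cJ_X$. For $W\in\cJ_X$, the objects of
$\cS_X$ over $W$ form the sieve in $\cS_W$ of those $V\to W$ with $V$
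separated over $X$. This sieve contains an affine Nisnevich cover of $W$,
since a morphism from an affine scheme is separated. By Lemma
\ref{le:descent}, $D_!|_{\cJ_X}$ is a left Kan extension of $D_!|_{\cS_X}$.
As $X$ is final in $\cS_X$, we conclude that
\[\colim_{\cJ_X}D_!\simeq\colim_{\cS_X}D_!\simeq D(X).\]
Hence the Kan extension exists and restricts to the given functor.

Let $g\colon W\to X$ be of finite type, and let $u\colon U\to W$ be an affine
Nisnevich cover. Then $gu$ is separated, and \eqref{eq:bar} gives
\[g_!\simeq\bigl|(gu)_!\,u^*(u_\sharp u^*)^\bullet\bigr|.\]
This is the description by descent, and it shows that $g_!$ preserves
colimits.

Finally, a bispan with target $\coprod_iY_i$ decomposes uniquely into bispans
with targets $Y_i$. So finite disjoint unions are products in
$\Bispan(\cA,\fet,\ft)$, with the same projections as in $\Span(\cA,\fet)$.
They are therefore preserved by $D$.
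\end{proof}

Theorem \ref{th:main} follows from Theorem \ref{th:general} and Example
\ref{ex:SH}.

\section{Norms and duality}\label{s:duality}

This last section applies coherence to the right adjoints. Let $D$ be a
normed coefficient system, extended to bispans.

For $T\in\cA$, the \emph{bicategory of kernels} $\mathsf{K}_T$ has the same
objects as $\cS_T$. Its category of morphisms from $X$ to $Y$ is the homotopy
category of $D(X\times_TY)$. Composition is given by
$\pr_{02!}(\pr_{01}^*F\otimes\pr_{12}^*G)$, and the identities are the
objects $\Delta_!\one$; see \cite[Section IV.2]{FS} and \cite[Section 4]{HM}.

This structure can be expressed by bispans. For $X_0,\dots,X_n\in\cS_T$ with
$n\geq0$, put $Z=X_0\times_T\dots\times_TX_n$. The $n$-fold composition is
the value of $D$ on
\[m_T\colon\quad\coprod_{i=1}^nX_{i-1}\times_TX_i\longleftarrow
\coprod_{i=1}^nZ\longrightarrow Z\longrightarrow X_0\times_TX_n.\]
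The associativity and unit constraints are the images of the isomorphisms
between composites of such bispans. They are the usual ones by Remark
\ref{re:usual}.

\begin{proposition}\label{pr:kernels}
Let $p\colon T\to S$ be finite \'etale. There is a pseudofunctor
$\mathsf{K}_T\to\mathsf{K}_S$ given by $R=R_p$ on objects and by
$N_{X\times_TY}$ on morphisms from $X$ to $Y$.
\end{proposition}

\begin{proof}
The functor $R$ preserves products, so $N_{X\times_TY}$ takes values in
$D(RX\times_SRY)$. Write $\nu$ for the bispans representing external norms.
By Lemma \ref{le:pullback}, both $\nu\circ m_T$ and
$m_S\circ\coprod_i\nu$ are isomorphic to
\begin{equation}\label{eq:rigid}
\coprod_{i=1}^nX_{i-1}\times_TX_i\longleftarrow\coprod_{i=1}^nRZ\times_ST
\longrightarrow RZ\longrightarrow R(X_0\times_TX_n).
\end{equation}
Applying $D$ for $n=2$ and $n=0$ gives the composition and unit constraints.

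Each coherence axiom for a pseudofunctor compares the images under $D$ of two
parallel isomorphisms between bispans isomorphic to \eqref{eq:rigid}, with
$n=3$ or $n=1$. So it suffices to show that \eqref{eq:rigid} has no
nontrivial automorphism for $n\geq1$.

An automorphism consists of an $S$-automorphism $\beta$ of $RZ$ and a
compatible automorphism $\alpha$ of $\coprod_iRZ\times_ST$. Since $\alpha$
commutes with the left leg, it commutes with the projection to $\coprod_iT$.
Hence $\alpha=\coprod_i\beta\times\id_T$. By the universal property of $R$,
compatibility with the left leg now means that $\beta$ commutes with every
projection $RZ\to R(X_{i-1}\times_TX_i)$. These projections are jointly
monic, so $\beta=\id$.
\end{proof}

\begin{definition}[\cite{LuZ,FS}]
Let $a\colon X\to T$ be separated of finite type. An object $F\in D(X)$ is
\emph{universally locally acyclic} (ULA) over $T$ if it has a right adjoint
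as a morphism from $X$ to $T$ in $\mathsf{K}_T$.
\end{definition}

These objects are called suave in \cite{HM}. If $G\in D(X)$ is the right
adjoint of $F$, then
\[\Hom(A,G)\simeq\Hom(a_!(A\otimes F),\one)\]
naturally in $A\in D(X)$, so $G\simeq\DD_{X/T}F$. Transposition of kernels
reverses $1$-morphisms and hence exchanges left and right adjoints. Thus
$\DD_{X/T}F$ is ULA as well, and $\DD_{X/T}\DD_{X/T}F\simeq F$.

\begin{theorem}\label{th:ula}
Let $p\colon T\to S$ be finite \'etale, and let $F\in D(X)$ be ULA over $T$.
Then $N_XF$ is ULA over $S$, and
\[N_X\DD_{X/T}F\simeq\DD_{RX/S}N_XF.\]
\end{theorem}

\begin{proof}
The pseudofunctor of Proposition \ref{pr:kernels} sends $T$ to $S$ and
preserves adjunctions. So $N_X\DD_{X/T}F$ is right adjoint to $N_XF$ in
$\mathsf{K}_S$.
\end{proof}

\begin{corollary}\label{co:six}
Let $k$ be a field of characteristic zero and $p\colon T\to\Spec k$ a finite
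\'etale morphism. Let $f\colon X\to Y$ be a morphism of separated $T$-schemes
of finite type. For constructible objects $F,F'\in\SH(X)$ and $G\in\SH(Y)$,
we have
\begin{align*}
Nf^*G&\simeq(Rf)^*NG,& Nf_!F&\simeq(Rf)_!NF,&
N(F\otimes F')&\simeq NF\otimes NF',\\
Nf^!G&\simeq(Rf)^!NG,& Nf_*F&\simeq(Rf)_*NF,&
N\iHom(F,F')&\simeq\iHom(NF,NF').
\end{align*}
\end{corollary}

\begin{proof}
The first row holds for all objects, by Theorem \ref{th:main}.

For the second row, we use two consequences of resolution of singularities
\cite[Section 2.2]{Ayo07}. Constructible objects are preserved by the six
operations. They form the thick subcategory generated by the Tate twists of
the objects $h_*\one$, with $h$ proper and with source smooth over $k$. On
the other hand, ULA objects form a thick subcategory, are preserved by twists
and by proper pushforward, and include the unit of a smooth $T$-scheme
\cite[Sections 4.4, 4.5]{HM}. Hence all constructible objects are ULA over
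$T$; compare \cite{JY}.

By Theorem \ref{th:ula}, it follows that $N\DD A\simeq\DD NA$ and
$\DD\DD NA\simeq NA$ for every constructible $A$. The formulas
\[\DD f_!\simeq f_*\DD,\qquad \DD f^*\simeq f^!\DD,\qquad
\DD(A\otimes B)\simeq\iHom(A,\DD B)\]
hold without hypotheses on the objects. Therefore
\begin{gather*}
Nf_*F\simeq N\DD f_!\DD F\simeq\DD(Rf)_!\DD NF\simeq(Rf)_*NF,\\
Nf^!G\simeq N\DD f^*\DD G\simeq\DD(Rf)^*\DD NG\simeq(Rf)^!NG,\\
N\iHom(F,F')\simeq N\DD(F\otimes\DD F')\simeq\DD(NF\otimes\DD NF')
\simeq\iHom(NF,NF').\qedhere
\end{gather*}
\end{proof}

\end{document}
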